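\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Optimal Carleson estimates for the extension by heat kernel]
{Optimal Carleson estimates for the Beurling--Ahlfors extension by heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Carleson norm $K$ of the complex dilatation of the Beurling--Ahlfors extension by heat kernel with the logarithm $L$ of the ${\rm A}_\infty$-constant of the boundary derivative, and prove that
$\frac12\log(1+L/C)\le K\le CL$ for an absolute constant $C$. This holds below every given scale, and neither doubling nor absolute continuity is assumed. Both bounds are optimal, including the coefficient $\frac12$. In particular, the Carleson condition alone characterizes ${\rm A}_\infty$-weights, and its decay at small scales characterizes vanishing mean oscillation, with the exact rate. We also obtain the optimal form of the Fefferman--Kenig--Pipher inequalities on $\mathbb R^n$, which confirms a conjecture of Bortz, Egert and Saari.
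\end{abstract}

\maketitle

\section{Introduction}

Beurling and Ahlfors \cite{BA} showed that an increasing homeomorphism $f$ of $\mathbb R$ extends to a quasiconformal self-map of the upper half-plane $\mathbb U$ precisely when the measure $\omega=df$ is doubling. Their extension $F=U+iV$ has the form
\begin{equation}\label{ext}
U(x,t)=(f\ast\phi_t)(x),\qquad V(x,t)=(f\ast\psi_t)(x),
\end{equation}
where $\phi$ and $\psi$ are step functions, $\phi_t(x)=t^{-1}\phi(x/t)$, and $\psi_t$ is defined likewise. With other kernels, finer properties of $f$ can be read from the complex dilatation $\mu_F=F_{\bar z}/F_z$.

To describe these properties, we use three quantities depending on a scale $0<r\le\infty$. Below, $I$ is a bounded interval and $h_I$ is the mean of $h$ over $I$. We put
$$
K(r)=\sup_{|I|\le r}\frac1{|I|}\int_0^{|I|}\!\!\int_I|\mu_F|^2\,\frac{dxdt}{t},\qquad
\Vert\alpha\Vert_{*,r}=\sup_{|I|\le r}\,(|\alpha-\alpha_I|)_I .
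$$
Thus $\frac1t|\mu_F|^2dxdt$ is a {\it Carleson measure} if $K(\infty)<\infty$, and it is {\it vanishing} if moreover $K(r)\to0$ as $r\to0$. The same two conditions on $\Vert\alpha\Vert_{*,r}$ define {\it BMO} and {\it VMO}. If $w$ is the density of the absolutely continuous part of $\omega$, we put
$$
J(I)=\log\frac{\omega(I)}{|I|}-(\log w)_I,\qquad L(r)=\sup_{|I|\le r}J(I),
$$
with $J(I)=\infty$ when $\log w$ is not integrable on $I$. Finiteness of $L(r)$ forces $\omega=w\,dx$ (Proposition \ref{flat}), and $L(\infty)$ is the logarithm of the {\it ${\rm A}_\infty$-constant} of Hru\v{s}\v{c}ev \cite{Hr}.

Semmes \cite{Se} used smooth kernels of compact support and obtained the Carleson condition when $\log w$ has small BMO norm. In that range, his method gives a bound quadratic in the norm; see Liu and Shen \cite{LS} for a localized version. Fefferman, Kenig and Pipher \cite{FKP} chose the {\it heat kernel}
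$$
\phi(x)=\frac1{\sqrt\pi}e^{-x^2},\qquad \psi=\phi',
$$
and proved $K(\infty)<\infty$ for all ${\rm A}_\infty$-weights. We fix these kernels from now on. Answering a question of Shen \cite{Sh}, Wei and Matsuzaki \cite[Theorem 4.1]{WM1} proved that $K(r)\to0$ if $w$ is an ${\rm A}_\infty$-weight and $\alpha=\log w$ is in VMO. For large $N$ and small $r$, their proof bounds $K(r)$ by a multiple of $(N^2\Vert\alpha\Vert_{*,Nr}+N^5e^{-2N})^{1/2}$. They later extended the construction to complex-valued $\alpha$ and used it to produce a real-analytic section over the VMO Teichm\"uller space \cite{WM2,WM3}. Liu, Tao and Wei \cite{LTW} described the ${\rm A}_\infty$-weights with logarithm in VMO by another vanishing Carleson condition, combined with asymptotic doubling. In all these works, the homeomorphism $f$ of $\mathbb R$ is quasisymmetric from the outset.

In this paper, we determine the optimal bounds between $K(r)$ and $L(r)$, assuming only that the extension is defined. We call a non-zero positive Borel measure $\omega$ {\it admissible} if $\int e^{-\varepsilon|y|^2}d\omega(y)<\infty$ for every $\varepsilon>0$. Such a measure may have atoms or vanish on intervals, and we use its distribution function as $f$ in \eqref{ext}. Our main result, Theorem \ref{main}, asserts that
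\begin{equation}\label{maineq}
\frac12\log\Bigl(1+\frac{L(r)}{C}\Bigr)\le K(r)\le C\,L(r)\qquad(0<r\le\infty)
\end{equation}
for every admissible $\omega$, where $C$ is an absolute constant. The coefficient $\frac12$ on the left and the linear growth on the right are both best possible (Theorem \ref{sharp}).

Consequently, the Carleson condition on $\mu_F$ by itself implies that $\omega$ is an ${\rm A}_\infty$-weight and that $F$ is quasiconformal. Moreover, $K(r)$ is comparable to $\Vert\log w\Vert_{*,r}^2$ as soon as either is small (Corollary \ref{vmo}). This removes the ${\rm A}_\infty$ hypothesis from the decay theorem of \cite{WM1}, gives the exact rate of decay, and supplies the converse.

The proof passes through the heat extension $u(x,t)=(\omega\ast\phi_t)(x)$, which makes sense on $\mathbb R^n$. Let $E$ be the Carleson norm of $|\nabla_x\log u|^2\,t\,dxdt$, and let $L=L(\infty)$. For doubling weights, $E$ and $L$ are finite simultaneously by \cite{FKP}. An asymptotic version is due to Korey \cite{Ko1}, and the case of doubling measures to Bortz, Toro and Zhao \cite{BTZ}. Bortz, Egert and Saari \cite{BES} proved $L\le C\sqrt E$ and $\Vert\log w\Vert_{\rm BMO}\le CE^{1/4}$ for small $E$, with constants depending on the doubling constant, and $E\le C\sqrt L$ for small $L$. In the remarks following their Theorem 1.1, they conjectured that the exponent $\frac14$ can be replaced by $\frac12$. We prove this in Theorem \ref{fkp}, by showing that
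$$
C^{-1}L\le E\le CL\log(e+L)
$$
for all admissible measures, with $C$ depending only on $n$. These bounds are also optimal.

Section 2 treats the heat extension. Its starting point is the equation for $\log u$ used in \cite{FKP} and \cite{BES}. We combine it with a variational formula for $J$, in the manner familiar from the perturbation argument of Holley and Stroock \cite{HS}. In Section 3, we compute $\mu_F$ and prove the upper bound in \eqref{maineq}. Section 4 contains the lower bound and the consequences for VMO, and Section 5 exhibits the extremal weights.

\section{Heat equation for measures and the ${\rm A}_\infty$-constant}

In this section, $\omega$ is an admissible measure on $\mathbb R^n$, $\phi_t(x)=\pi^{-n/2}t^{-n}e^{-|x|^2/t^2}$, and constants depend only on $n$. For an open ball $B$, we denote by $d(B)$ its diameter and by $\lambda B$ its concentric dilate. We define $J(B)$, $L(r)$ and $\Vert\cdot\Vert_{*,r}$ as before, using balls with $d(B)\le r$.

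Let $u=\omega\ast\phi_t$ and $v=\log u$. We consider the probability measure $dP_{x,t}(y)=\phi_t(x-y)\,d\omega(y)/u(x,t)$ and its moments
$$
m(x,t)=\int\frac{y-x}{t}\,dP_{x,t}(y),\qquad M(x,t)=\int\frac{|y-x|^2}{t^2}\,dP_{x,t}(y).
$$
Then $|m|^2\le M$. The operator $H=\partial_t-\frac t2\Delta_x$ annihilates $u$, and differentiation gives
\begin{equation}\label{basic}
m=\frac t2\nabla_xv,\qquad t\,\partial_tv=2M-n,\qquad Hv=\frac{2|m|^2}{t}.
\end{equation}
We set
$$
A(B,\tau)=\frac1{|B|}\int_0^\tau\!\!\int_B|m|^2\,\frac{dxdt}{t},\qquad E=4\sup_BA(B,d(B)).
$$
All these quantities transform naturally under translations and dilations. Hence we may always normalize a given ball to be $\{|x|<\frac12\}$.

We will use the non-negative convex function $\Psi(s)=s-1-\log s$. It satisfies
\begin{equation}\label{psi}
\Psi(e^y)\le y^2e^{\max\{y,0\}}\quad(y\in\mathbb R),\qquad \Psi(e^y)\le\min\{|y|,y^2\}\quad(y\le0).
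\end{equation}
If $\omega=w\,dx$ and $J(B)<\infty$, then for every $c>0$,
\begin{equation}\label{var}
(\Psi(w/c))_B=J(B)+\Psi(w_B/c).
\end{equation}
In particular, $J(B)$ is the minimum of the left-hand side over $c$.

To localize, let $B=\{|x|<\frac12\}$, $R=\frac34$, $\lambda=(n+2)^2/(2R^2)$, and
$$
\chi(x,t)=e^{\lambda t^2/4}\eta(x)^2,\qquad \eta(x)=\max\{1-|x|^2/R^2,0\}.
$$
For $t\le1$, we have $\frac14 1_B\le\chi\le C1_{\frac32B}$. The function $\eta^2$ is of class $C^{1,1}$, and on $\frac32B$ it satisfies
$$
R^2(\lambda\eta^2+\Delta\eta^2)=\tfrac12((n+2)\eta-4)^2\ge0.
$$
Hence $\partial_t\chi+\frac t2\Delta\chi\ge0$. Integrating by parts, we obtain
\begin{equation}\label{cut}
\int\chi g\,dx\Big|_{t=\tau}-\int\chi g\,dx\Big|_{t=\delta}\ \ge\ \int_\delta^\tau\!\!\int\chi\,Hg\,dxdt
\end{equation}
for every smooth $g\ge0$ and $0<\delta<\tau\le1$.

\begin{lemma}\label{top}
For $0<\tau\le d(B)$ and $c>0$, we have
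$$
J(B)\le C\,\bigl(\Psi(u(\cdot,\tau)/c)\bigr)_{\frac32B}+C\,A(\tfrac32B,\tau).
$$
\end{lemma}

\begin{proof}
We normalize $B$ and apply \eqref{cut} to $g=\Psi(u/c)$, for which $Hg=-2|m|^2/t$. It follows that $(\Psi(u(\cdot,\delta)/c))_B$ is at most the right-hand side $A_0$ of the asserted inequality for all $\delta<\tau$. We may assume $A_0<\infty$.

As $\delta\to0$, we have $u(\cdot,\delta)\to w$ almost everywhere and $\liminf\int_Bu(x,\delta)dx\ge\omega(B)$. The functions $u(\cdot,\delta)$ are bounded in $L^1(B)$, so the positive parts of their logarithms are uniformly integrable. Applying Fatou's lemma to the negative parts, we find that $\log w\in L^1(B)$ and
$$
\frac{\omega(B)}{c|B|}-1+\log c-(\log w)_B\le A_0.
$$
The left-hand side is at least $J(B)$, because $s-1\ge\log s$.
\end{proof}

\begin{proposition}\label{JA}
Every ball satisfies $J(B)\le C\,A(2B,d(B))$.
\end{proposition}

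\begin{proof}
We normalize $B$ and assume that $A=A(2B,1)$ is finite. Choose $\tau\in[\frac12,1]$ with $\int_{2B}|\nabla_x v(x,\tau)|^2dx\le CA$, and write $v=v(\cdot,\tau)$ and $a=v_{2B}$. The Poincar\'e inequality gives $\int_{2B}|v-a|^2\le CA$. The function $v+|x|^2/\tau^2$ is convex, being the logarithm of a Laplace transform. Its sub-mean value inequality on balls of radius $\frac14$ yields
$$
v\le a+C_0(1+\sqrt A)\quad\text{on }\tfrac32B.
$$
If $A\le1$, take $c=e^a$. By \eqref{psi}, $\Psi(e^v/c)\le C|v-a|^2$ on $\frac32B$, and the mean of this is at most $CA$. If $A>1$, take $\log c=a+C_0(1+\sqrt A)$. Then $\Psi(e^v/c)\le\log c-v$ on $\frac32B$, and the mean is at most $C(1+\sqrt A)\le 2CA$. In both cases, Lemma \ref{top} completes the proof.
\end{proof}

In the opposite direction, we get a linear bound on a box whose height is reduced according to $L(r)$.

\begin{proposition}\label{flat}
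Suppose that $L=L(r)<\infty$. Then $\omega=w\,dx$, and every ball with $d(B)\le r$ satisfies
$$
\omega(2B)\le Ce^{CL}\omega(B),\qquad A\Bigl(B,\frac{d(B)}{\sqrt{1+L}}\Bigr)\le CL.
$$
\end{proposition}

\begin{proof}
Jensen's inequality gives $J(B)\ge\log(\omega(B)/\int_Bw)$. By the differentiation theorem for measures, this tends to infinity as $B$ shrinks to its center, for almost every center with respect to the singular part of $\omega$. Hence the singular part is zero.

We normalize $B$, and put $B_z=B+z$, $c(z)=w_{B_z}$ and $\ell=\sqrt L+L$. For $a,b>0$,
$$
\min_{s>0}\{\Psi(s/a)+\Psi(s/b)\}=2\log\cosh\Bigl(\frac12\log\frac ab\Bigr).
$$
Take $a=c(z)$, $b=c(z')$ with $|z-z'|\le\frac14$, and integrate over $B_z\cap B_{z'}$ with $s=w$. By \eqref{var}, the above minimum is at most $CL$, and so $|\log(a/b)|\le C\ell$. Chaining this estimate, we obtain
\begin{equation}\label{chain}
|\log c(z)-\log c(z')|\le C_1\ell\,(1+|z-z'|)\qquad(z,z'\in\mathbb R^n).
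\end{equation}
The doubling estimate follows by covering $2B$ with boundedly many balls $B_z$.

Let $\tau=(1+L)^{-1/2}$, $R_1=2+192C_1$, and $c=\max_{|z|\le R_1}c(z)$. By \eqref{var} and \eqref{chain}, the integral of $\Psi(w/c)$ over $B_z$ grows at most exponentially in $|z|$. Hence
$$
g=\Psi(w/c)\ast\phi_t-\Psi(u/c)
$$
is smooth. It is non-negative by Jensen's inequality, and $Hg=2|m|^2/t$. We apply \eqref{cut} and let $\delta\to0$. With $p=1_{\frac32B}\ast\phi_\tau$, Fubini's theorem and \eqref{var} give
\begin{equation}\label{Ap}
A(B,\tau)\le C\int\Psi(w/c)\,p\,dy\le C\int\Bigl(\sup_{B_z}p\Bigr)\bigl(L+\Psi(c(z)/c)\bigr)\,dz.
\end{equation}

For $|z|\le R_1$, we have $p\le1$ and $-C\ell\le\log(c(z)/c)\le0$. By \eqref{psi}, $\Psi(c(z)/c)\le C\min\{\ell,\ell^2\}\le 4CL$. This part of the last integral is therefore at most $CL$.

For $|y|\ge\frac32$, we have $p(y)\le C\tau^{-n}e^{-|y|^2/(4\tau^2)}\le Ce^{-|y|^2/(8\tau^2)}$. Thus, for $|z|>R_1$,
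$$
\sup_{B_z}p\le Ce^{-(1+L)|z|^2/16}.
$$
For such $z$, \eqref{chain} gives $|\log(c(z)/c)|\le3C_1\ell|z|$. Using \eqref{psi}, $\ell^2\le2L(1+L)$, $\ell\le2(1+L)$ and the choice of $R_1$, we get
$$
\Psi(c(z)/c)\le CL(1+L)|z|^2e^{(1+L)|z|^2/32}.
$$
Hence the integrand in \eqref{Ap} is at most $CLe^{-|z|^2/64}$ for $|z|>R_1$, which proves the assertion.
\end{proof}

\begin{lemma}\label{moment}
If $\omega(2B)\le\rho\,\omega(B)$ for all balls, then $M\le\frac43\log\rho$ everywhere.
\end{lemma}

\begin{proof}
The function
$$
W(t)=\int e^{-|x-y|^2/t^2}d\omega(y)=\int_0^\infty\omega(\{|y-x|<st\})\,2se^{-s^2}ds
$$
satisfies $W(2t)\le\rho W(t)$. On the other hand, $W(2t)/W(t)$ is the mean of $\exp(3|y-x|^2/(4t^2))$ with respect to $P_{x,t}$. This is at least $e^{3M/4}$ by Jensen's inequality.
\end{proof}

The following comparison is known; see Sarason \cite{Sa} and Korey \cite{Ko2}. We include the short proof.

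\begin{lemma}\label{bmo}
If $\omega=e^\alpha dx$, then $\Vert\alpha\Vert_{*,r}\le C(\sqrt{L(r)}+L(r))$. Conversely, for $n=1$, there is $\varepsilon_0>0$ such that $\Vert\alpha\Vert_{*,r}\le\varepsilon_0$ implies $L(r)\le C\Vert\alpha\Vert_{*,r}^2$.
\end{lemma}

\begin{proof}
The function $\theta(y)=\Psi(e^{-y})$ is convex on $[0,\infty)$ and comparable there to $\min\{y,y^2\}$, and $\Psi(e^y)\ge\theta(|y|)$ for all $y$. Hence \eqref{var} with $c=w_B$ gives $\theta((|\alpha-\log c|)_B)\le J(B)$, and the first assertion follows. Taking $c=\exp\alpha_B$ instead, we get $J(B)\le((\alpha-\alpha_B)^2e^{|\alpha-\alpha_B|})_B$. The John--Nirenberg inequality on the interval $B$ gives the second assertion.
\end{proof}

\begin{theorem}\label{fkp}
For every admissible measure $\omega$ on $\mathbb R^n$ and $L=L(\infty)$, we have
$$
C^{-1}L\le E\le CL\log(e+L).
$$
In particular, if $E<\infty$, then $\omega=w\,dx$ for an ${\rm A}_\infty$-weight $w$, and $\Vert\log w\Vert_{\rm BMO}\le C(\sqrt E+E)$.
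\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{JA}. If $L<\infty$, then $|m|^2\le M\le C(1+L)$ by Proposition \ref{flat} and Lemma \ref{moment}. Splitting the box over $B$ at the height $d(B)/\sqrt{1+L}$, we obtain
$$
A(B,d(B))\le CL+C(1+L)\log(1+L)\le C'L\log(e+L).
$$
The last assertion follows from Proposition \ref{flat} and Lemma \ref{bmo}.
\end{proof}

\section{The complex dilatation of the extension by heat kernel}

From now on, $n=1$ and all constants are absolute. For an admissible measure $\omega$, we put $f(x)=\omega((0,x])$ for $x\ge0$ and $f(x)=-\omega((x,0])$ for $x<0$. Then \eqref{ext} defines a smooth map $F:\mathbb U\to\mathbb U$, which is not assumed to be a homeomorphism. We write $\mu=\mu_F$.

\begin{proposition}\label{formula}
The derivative $F_z$ never vanishes, and
$$
\mu=\frac{1-2M+3im}{1+2M+im}.
$$
With $q=t\,\partial_xm$, the following inequalities hold:
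\begin{gather}
0\le1-|\mu|^2\le2/M,\label{a}\\
m^2\le10\max\{1,M\}\,|\mu|^2,\label{b}\\
|\mu|^2\le17m^2+2q^2\,1_{\{|m|\le1\}}.\label{c}
\end{gather}
\end{proposition}

\begin{proof}
We have $U_x=u$, $U_t=\frac t2U_{xx}$ and $V=tu$. By \eqref{basic}, it follows that $U_t=mu$, $V_x=2mu$ and $V_t=2Mu$. Hence
$$
2F_z=(1+2M+im)u,\qquad 2F_{\bar z}=(1-2M+3im)u.
$$
From this we compute
$$
1-|\mu|^2=\frac{8(M-m^2)}{(1+2M)^2+m^2},
$$
which gives \eqref{a}. If $M\le4$, then $|\mu|^2\ge9m^2/85$. If $M\ge4$, then $|\mu|^2\ge\frac12$ by \eqref{a}, and so $m^2\le M\le2M|\mu|^2$. This proves \eqref{b}.

Finally, \eqref{basic} gives $2M-1=\frac{t^2}2(v_{xx}+v_x^2)=q+2m^2$. For $|m|\le1$, we deduce $|\mu|^2\le(q+2m^2)^2+9m^2\le2q^2+17m^2$. For $|m|>1$, we have $|\mu|^2\le1\le m^2$. This proves \eqref{c}.
\end{proof}

The term $q$ contains the second derivative of $u$. In \cite[Theorem 2.5]{WM1}, this derivative is estimated by means of the doubling property. The next lemma avoids doubling by using the Burgers equation for $m$.

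\begin{lemma}\label{energy}
For every interval $I$ and $0<\tau\le|I|$, we have
$$
\frac1{|I|}\int_0^\tau\!\!\int_I|\mu|^2\,\frac{dxdt}{t}\le C\,A(2I,\tau).
$$
\end{lemma}

\begin{proof}
We may assume that $|I|=1$ and $A(2I,\tau)<\infty$. Differentiating the last equation in \eqref{basic}, we obtain $Hm=m/t+2mm_x$. Let
$$
G(y)=\sqrt{1+y^2}-1,\qquad \Lambda(y)=\int_0^y2sG'(s)\,ds.
$$
The quantities $G(y)$, $yG'(y)$ and $|\Lambda(y)|$ all lie between $0$ and $y^2$. Moreover, $G''>0$, and $G''\ge\frac13$ on $[-1,1]$. The chain rule gives
$$
\frac{G''(m)q^2}{2t}=\frac{mG'(m)}{t}+\partial_x\Lambda(m)+\frac t2\partial_x^2G(m)-\partial_tG(m).
$$
We multiply this by a fixed smooth function $\zeta(x)$ with $1_I\le\zeta\le1_{2I}$ and integrate over $\delta<t<\tau$. After moving the $x$-derivatives to $\zeta$, we discard the non-positive boundary term at $t=\tau$. Since $t\le1$, the result is
$$
\frac16\int_\delta^\tau\!\!\int_Iq^2\,1_{\{|m|\le1\}}\frac{dxdt}{t}\le C\,A(2I,\tau)+\int_{2I}m(x,\delta)^2dx.
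$$
The last integral tends to $0$ along some sequence $\delta\to0$, because $A(2I,\tau)<\infty$. Now \eqref{c} gives the lemma.
\end{proof}

\begin{theorem}\label{upper}
For every admissible measure and $0<r\le\infty$, we have $K(r)\le CL(r)$.
\end{theorem}

\begin{proof}
Suppose that $L=L(r)<\infty$ and $|I|\le r$, and let $\tau=|I|/\sqrt{1+L}$. Proposition \ref{flat}, applied to the two halves of $2I$, gives $A(2I,\tau)\le CL$. We use Lemma \ref{energy} for $t<\tau$ and $|\mu|\le1$ for $t\ge\tau$. Then
$$
\frac1{|I|}\int_0^{|I|}\!\!\int_I|\mu|^2\,\frac{dxdt}{t}\le CL+\frac12\log(1+L)\le(C+1)L,
$$
as required.
\end{proof}

\section{The two-sided estimate and vanishing Carleson measures}

We now complete the proof of the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every admissible measure $\omega$ on $\mathbb R$ and every $0<r\le\infty$,
$$
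\frac12\log\Bigl(1+\frac{L(r)}{C}\Bigr)\le K(r)\le C\,L(r).
$$
\end{theorem}

Only the first inequality remains. The difficulty is that $|\mu|\le1$, whereas $m$ has no a priori bound. We overcome this by showing that a single point where $M$ is large forces $|\mu|$ to be close to $1$ on most of a large box above it. The first lemma is a two-point form of the monotonicity of $t^2M(x,t)$ in $t$, which underlies the frequency function of Poon \cite{Po}.

\begin{lemma}\label{twopoint}
If $x,x_0\in\mathbb R$ and $t\ge2t_0>0$, then
$$
t_0^2M(x_0,t_0)\le18|x-x_0|^2+72\,t^2M(x,t)+2t_0^2.
$$
\end{lemma}

\begin{proof}
Put $P=P_{x,t}$, $R=|x-x_0|+2t\sqrt{M(x,t)}$, and
$$
g(y)=\exp\Bigl(-\frac{(y-x_0)^2}{t_0^2}+\frac{(y-x)^2}{t^2}\Bigr).
$$
Then $dP_{x_0,t_0}=g\,dP/Z$ with $Z=\int g\,dP$. By Chebyshev's inequality, the set $\{|y-x_0|\le R\}$ has $P$-measure at least $\frac34$. Hence $Z\ge\frac34e^{-R^2/t_0^2}$.

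Suppose that $s=|y-x_0|>3R$. Then $|y-x|\le\frac43s$, and $t\ge2t_0$ gives $g(y)\le e^{-5s^2/(9t_0^2)}$. Therefore,
$$
\frac{s^2g(y)}{Z}\le\frac43s^2e^{-4s^2/(9t_0^2)}\le2t_0^2.
$$
Splitting the integral that defines $t_0^2M(x_0,t_0)$ at $s=3R$, we find that it is at most $9R^2+2t_0^2$. This proves the lemma.
\end{proof}

\begin{lemma}\label{box}
Suppose that $M(x_0,t_0)\ge D^2$ with $D\ge6$, and that the interval $I_0$ of center $x_0$ and length $Dt_0/3$ satisfies $|I_0|\le r$. Then
$$
\frac1{|I_0|}\int_0^{2t_0}\!\!\int_{I_0}|\mu|^2\,\frac{dxdt}{t}\le K(r)-\log D+34.
$$
\end{lemma}

\begin{proof}
For $x\in I_0$ and $t\ge2t_0$, Lemma \ref{twopoint} gives
$$
72\,t^2M(x,t)\ge D^2t_0^2-\tfrac12D^2t_0^2-\tfrac14D^2t_0^2=\tfrac94|I_0|^2.
$$
By \eqref{a}, we have $|\mu(x,t)|^2\ge1-64t^2/|I_0|^2$. Thus, for every $x\in I_0$,
$$
\int_{2t_0}^{|I_0|}|\mu(x,t)|^2\,\frac{dt}t\ge\log\frac D6-32\ge\log D-34.
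$$
We average over $I_0$ and subtract the result from the bound $K(r)$ for the whole box.
\end{proof}

Lemma \ref{box} shows that $M$ is at most a multiple of $e^{2K(r)}$ at small heights. It also shows that little of the measure $\frac1t|\mu|^2dxdt$ can lie below a point where this bound is nearly attained. The second fact is what gives the optimal estimate.

\begin{proposition}\label{levels}
Suppose that $K=K(r)<\infty$ and $|I|\le r$. Then $\tau=e^{-K-35}|I|$ satisfies
$$
A(2I,\tau)\le Ce^{2K}\min\{1,K\}.
$$
\end{proposition}

\begin{proof}
We assume $|I|=1$ and put $Q=2I\times(0,\tau]$. The integral of $|\mu|^2/t$ over $Q$ is at most $2K$. Let $D_j=e^{K+35-j}$, and let $N$ be the largest integer with $D_N\ge6$. For $0\le j\le N$, we define
$$
S_j=\{(x,t)\in Q\mid M(x,t)\ge D_j^2\}.
$$
To $p=(x_p,t_p)\in S_j$, we attach the interval $I_p$ of center $x_p$ and length $D_jt_p/3\le\frac13$. Lemma \ref{box} gives
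\begin{equation}\label{budget}
\int_0^{2t_p}\!\!\int_{I_p}|\mu|^2\,\frac{dxdt}t\le(j-1)|I_p|.
\end{equation}
In particular, $S_0$ is empty. By \eqref{b}, this already yields
\begin{equation}\label{crude}
A(2I,\tau)\le10D_0^2K.
\end{equation}

We fix $1\le j\le N$ and cover $S_j$ as follows. We treat the strips $2^{-k-1}\tau<t\le2^{-k}\tau$ in the order $k=0,1,2,\dots$. In each strip, we select points $p\in S_j$ one after another, as long as there is one for which $x_p$ lies in none of the intervals selected so far. This stops after finitely many steps in each strip, since the abscissas selected there are uniformly separated. The boxes $I_p\times(0,2t_p)$ of the selected points then cover $S_j$.

If $p'$ is selected after $p$, then $|x_p-x_{p'}|\ge|I_p|/2$ and $|I_{p'}|<2|I_p|$. Hence the intervals $\frac13I_p$ are disjoint. They lie in $3I$, so $\sum|I_p|\le9$. By \eqref{budget},
$$
\iint_{S_j}|\mu|^2\,\frac{dxdt}t\le9j.
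$$
We have $M<D_{j-1}^2$ on $S_j\setminus S_{j-1}$, and $M<(6e)^2$ on $Q\setminus S_N$. Therefore, \eqref{b} gives
$$
\iint_Qm^2\,\frac{dxdt}t\le CK+90\sum_{j=1}^NjD_{j-1}^2\le Ce^{2K}.
$$
Together with \eqref{crude}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K=K(r)<\infty$, and take an interval with $|I|\le r$. We normalize it so that $|I|=1$. Let $\tau=e^{-K-35}$ and $A=A(2I,\tau)$. There is $\sigma\in[\tau/2,\tau]$ with $\int_{2I}m(x,\sigma)^2dx\le3A$. By \eqref{basic}, the oscillation $\Omega$ of $v(\cdot,\sigma)$ on $2I$ satisfies
$$
\Omega\le\frac2\sigma\int_{2I}|m(x,\sigma)|\,dx\le Ce^K\sqrt A.
$$
We apply Lemma \ref{top} at the height $\sigma$ with $c=\sup_{2I}u(\cdot,\sigma)$. By \eqref{psi},
$$
J(I)\le C\min\{\Omega,\Omega^2\}+CA.
$$
Now we use Proposition \ref{levels}. If $K\ge1$, then $\Omega$ and $A$ are at most $Ce^{2K}$. If $K\le1$, then $\Omega^2$ and $A$ are at most $CK$. In both cases, $J(I)\le C(e^{2K}-1)$. Taking the supremum over $I$, we obtain the first inequality. The second is Theorem \ref{upper}.
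\end{proof}

\begin{corollary}\label{vmo}
Let $\omega$ be an admissible measure on $\mathbb R$.
\begin{enumerate}
\item The measure $\frac1t|\mu_F|^2dxdt$ is Carleson if and only if $\omega=w\,dx$ for an ${\rm A}_\infty$-weight $w$. In this case, $F$ is a quasiconformal diffeomorphism of $\mathbb U$ onto itself.
\item There is an absolute constant $\varepsilon_1>0$ with the following property. If $K(r)\le\varepsilon_1$, or if $\omega=e^\alpha dx$ with $\Vert\alpha\Vert_{*,r}\le\varepsilon_1$, then $\omega=e^\alpha dx$ and
$$
C^{-1}\Vert\alpha\Vert_{*,r}^2\le K(r)\le C\Vert\alpha\Vert_{*,r}^2.
$$
\item We have $K(r)\to0$ as $r\to0$ if and only if $\omega=e^\alpha dx$ with $\Vert\alpha\Vert_{*,r}\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence in (1) is the case $r=\infty$ of Theorem \ref{main}. An ${\rm A}_\infty$-weight is doubling, and for a doubling weight, $F$ is a quasiconformal diffeomorphism of $\mathbb U$ onto itself by \cite[Lemma 4.4]{FKP}; see also \cite[Theorem 3.3]{WM1}. Under either hypothesis in (2), Theorem \ref{main}, Proposition \ref{flat} and Lemma \ref{bmo} show that $\omega=e^\alpha dx$ and that $K(r)$, $L(r)$ and $\Vert\alpha\Vert_{*,r}^2$ are all small. The same results then show that these three quantities are comparable. Statement (3) follows from (2).
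\end{proof}

\begin{remark}
By (1) and (3), $\frac1t|\mu_F|^2dxdt$ is a vanishing Carleson measure exactly when $\omega$ is an ${\rm A}_\infty$-weight with logarithm in VMO. Statements (2) and (3) also apply to weights that are not doubling, such as $e^x$. The lower bound is local in space as well: our estimate of $J(I)$ uses only the boxes over subintervals of $3I$.
\end{remark}

\section{Extremal weights}

When $L$ is small, the two sides in each of Theorems \ref{fkp} and \ref{main} have the same order. We show that all four bounds are also attained for large $L$. In this section, $K=K(\infty)$ and $L=L(\infty)$.

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that each of the following holds for a family of ${\rm A}_\infty$-weights on $\mathbb R$ with $L\to\infty$:
\begin{enumerate}
\item $K\le\frac12\log L+C$;
\item $K\ge L/C$ and $E\le CL$;
\item $E\ge(L\log L)/C$.
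\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $N\ge3$, let $w=e^{-N}$ on $(-\infty,0)$ and $w=1$ on $(0,\infty)$. Then
$$
N\ge L\ge J((-1,1))\ge N/2-\log2\ge N/4.
$$
With $z=x/t$, we have $u\ge e^{-N}$, $|tu_x|\le\phi(z)$ and $|t^2u_{xx}|\le2|z|\phi(z)$. Since $m=tu_x/(2u)$ and $2M-1=t^2u_{xx}/(2u)$, Proposition \ref{formula} gives
$$
|\mu|\le|2M-1|+3|m|\le e^N(|z|+\tfrac32)\phi(z).
$$
For $z^2\ge2N$, this is at most $C/|z|$. Hence $|\mu|^2\le\min\{1,C_2Nt^2/x^2\}$ everywhere, for some $C_2\ge1$. It follows that
$$
\frac1{|I|}\int_0^{|I|}\!\!\int_I|\mu|^2\frac{dxdt}t
\le\frac12+\frac1{|I|}\int_I\log^+\frac{\sqrt{C_2N}\,|I|}{|x|}\,dx\le\frac12\log N+C.
$$

(2) We use finite stages of a triadic construction of the type introduced by Kahane \cite{Ka}. Starting with Lebesgue measure, for $k=0,\dots,N-1$ in turn, we distribute the mass of each triadic interval of length $3^{-k}$ uniformly on each of its thirds, in the proportions $\frac14,\frac12,\frac14$. The resulting weight $w$ is bounded above and below, and
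$$
\infty>L\ge J((0,1))=\frac N3\log\frac{32}{27}.
$$
The masses of two adjacent triadic intervals of equal length have ratio at most $2$. Indeed, this is clear if they have the same parent, and otherwise the ratio equals that of their parents. Hence the doubling constant is bounded independently of $N$. By Lemma \ref{moment} and \eqref{b}, we have $m^2\le C|\mu|^2$, and so $E\le CK$. Combining this with $L\le CE$ and $K\le CL$, we see that $K$, $L$ and $E$ are comparable.

(3) Let $w(x)=|x|^a$ with $a$ large. Then $L\ge J((0,1))=a-\log(1+a)$, and
$$
J(I)\le a\Bigl(\sup_I\log|x|-(\log|x|)_I\Bigr)\le Ca
$$
for all $I$. Since $m(x,t)=m(x/t,1)$, we have
$$
E\ge4A((0,1),1)=4\int_0^\infty m(z,1)^2\min\{1,1/z\}\,dz.
$$
Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure on $(0,\infty)$ proportional to $y^ae^{-y^2}dy$. For $z\ge1$, both $y\tanh(2zy)$ and $\cosh(2zy)$ increase with $y$, so they are positively correlated. Therefore,
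$$
z+m(z,1)=\frac{\langle y\sinh(2zy)\rangle}{\langle\cosh(2zy)\rangle}\ge\langle y\tanh(2zy)\rangle\ge\langle y\rangle-\frac12.
$$
Here $\langle y\rangle=\Gamma(\frac a2+1)/\Gamma(\frac{a+1}2)\ge\sqrt{a/2}$ by the logarithmic convexity of $\Gamma$. Thus $m(z,1)\ge\sqrt a/4$ for $1\le z\le\sqrt a/4$, and $E\ge\frac a4\log(\sqrt a/4)$. This proves (3).
\end{proof}

\begin{remark}
The lower bound in Theorem \ref{main} depends on the tails of the heat kernel. Consider the original Beurling--Ahlfors extension, normalized so that the identity extends to the identity. For the weights in (1), its complex dilatation vanishes outside the cone $|x|\le t$. Hence its Carleson norm stays bounded, although $L\to\infty$.
\end{remark}

\end{document}
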